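\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\etal}{\emph{et al.}\ }

\begin{document}

\title{Global solutions and the dilute vacancy limit\\ for substitutional binary diffusion in solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equations for vacancy-mediated diffusion in a binary alloy, with the full correlated transport coefficients. For every ratio of jump frequencies and in every dimension we prove that the insulated problem has a unique global smooth solution, with no smallness condition on the data. Step data also give a solution that is smooth at positive times. When the mean vacancy fraction $\eps$ is small the system reduces to a scalar equation with an explicit nonlinearity. We bound the error of this reduction over all time, with a constant independent of the data. In one dimension the error is $\mathcal O(\sqrt\eps)$, and this order is attained by the diffusion couple.
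\end{abstract}

\noindent\textbf{Keywords} Kirkendall effect $\cdot$ Cross-diffusion $\cdot$ Global regularity $\cdot$ Singular limit

\section{Introduction}

The marker experiment of Smigelskas and Kirkendall \cite{SK} showed that the two components of an alloy can diffuse at different rates, which is explained by their exchanging places with vacancies. Darken's analysis \cite{Darken} applies when sources and sinks hold the vacancies in equilibrium. Nazarov and Gurov \cite{NG} studied the opposite situation, in which the vacancy profile adjusts to the composition and the slower species limits the mixing. Transport coefficients that include the correlation between successive jumps were derived by Manning \cite{Manning} and Moleko \etal\cite{MAA}. Kehr \etal\cite{KBR} and Van der Ven \etal\cite{VdV} discuss the resulting fast and slow modes. Belashchenko and Vaks \cite{BV} eliminate the vacancies adiabatically and obtain an equivalent direct exchange model.

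Ribera \etal\cite{RWM} wrote down the nonlinear system that follows from \cite{MAA} and expanded it formally for a small vacancy fraction. For an insulated bar they found approximate analytical solutions when the ratio $\Gamma$ of jump frequencies is large or close to one, in each case by simplifying the coefficients. Other values of $\Gamma$ were treated numerically. They did not address the solvability of the system or prove a bound on the error of the expansion, and we know of no later work that does so.

The difficulty is that the equations are coupled at highest order. Entropy methods give weak solutions to systems of this type \cite{BDPS,Jungel}, and partial regularity \cite{BRZ}. Global smoothness has recently been proved for some particular systems. Bothe \cite{B1,B2} treats ternary and affine Darken Maxwell--Stefan diffusion. His proofs use spectral coordinates in which the integral curves of the eigenvectors are straight lines, a property that the jump correlations destroy here. Bai \etal\cite{BGZ} treat the two-species Shigesada--Kawasaki--Teramoto system, using characteristic curves in the state plane and rescaling.

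In this paper we prove global existence of smooth solutions for the unsimplified system of \cite{RWM}, for all $\Gamma>1$ and in all dimensions (Theorem \ref{thm-global}). We then give its slow time limit in closed form and prove an error estimate that is uniform in time and in the data (Theorem \ref{thm-error}). For the bar of \cite{RWM} the rate is optimal (Theorem \ref{thm-sharp}).

Several of our tools are classical. Invariant regions bounded by eigenvector curves go back to Chueh \etal\cite{CCS}. Wiegner \cite{Wiegner} and Le and Nguyen \cite{LN} obtain regularity from a scalar function of the solution that satisfies a parabolic inequality, and the decay of small oscillations is an argument from partial regularity theory \cite{GS}. The new structural fact is that, for the coefficients of \cite{MAA}, the curvature of the slow eigenvector curves changes sign only across one straight line, and that this line is itself such a curve. The error estimate rests on a bounded functional that measures how far the vacancies are from their quasi-steady profile.

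In the following section we derive this structure. Section \ref{sec-full} contains the estimates for the full problem. Section \ref{sec-slow} deals with the slow time dynamics and the two special cases of \cite{RWM}. The theorems are stated and their proofs completed in Section \ref{sec-results}.

\section{Substitutional diffusion}

Let $\Omega\subset\mathbb R^d$ be bounded and connected with smooth boundary, and let $\av{\cdot}$ denote the mean over $\Omega$. We write $a,b,v$ for the mole fractions of the fast species, the slow species and the vacancies. They lie in the triangle
\[
\Sigma=\{a,b,v\ge0,\ a+b+v=1\}.
\]
Fix $\Gamma>1$ and the correlation factor $f_0\in(0,1)$, and put $F=2f_0/(1-f_0)$ and $\sigma=\Gamma+1$. Positive constants $c,C$ depend on $\Omega,\Gamma,f_0$, and on any set $K$ or exponent $\gamma$ under discussion.

Define $H=H(s)>0$ for $s\in\mathbb R$ by
\begin{equation}\label{H}
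(F+2)s=H+2\sigma-\frac{2F\Gamma}{H}.
\end{equation}
This function is smooth, with $H(1)=F$ and $H_s=(F+2)H^2/(H^2+2F\Gamma)>0$. In the model we take
\[
s=\Gamma a+b,\qquad \Lambda=H+2(a+\Gamma b).
\]
Solving \eqref{H} for $H$ shows that $\Lambda$ is the parameter of the same name in \cite{RWM}. The non-dimensional diffusion coefficients of that paper are then
\[
D^V_{AA}=\frac{\Gamma Hv}{\Lambda},\quad D_{AV}=\frac{\Gamma(H+2)a}{\Lambda},\quad D_{VA}=\frac{(\Gamma-1)Hv}{\Lambda},\quad D_{VV}=1+\frac{(\Gamma-1)(H+2)a}{\Lambda},
\]
and its governing equations are exactly
\begin{equation}\label{model}
a_t=\Gamma\,\nabla\cdot\frac{Hv\nabla a-(H+2)a\nabla v}{\Lambda},\qquad
b_t=\nabla\cdot\frac{Hv\nabla b-(H+2\Gamma)b\nabla v}{\Lambda}.
\end{equation}
The insulated boundary conditions $\partial_\nu a=\partial_\nu b=0$ are imposed throughout.

\subsection{Fluxes in terms of a weighted sum and vacancies}

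Let $z=v+(\Gamma-1)a/\Gamma$, so that $s=1+\Gamma z-\sigma v$ and $\Lambda=H+2\Gamma(1-z)$. For $u=(z,v)$, equations \eqref{model} become
\begin{equation}\label{system}
u_t=\nabla\cdot(A(u)\nabla u),\qquad A=\begin{pmatrix}0&1\\-\beta&\alpha\end{pmatrix},
\end{equation}
where
\[
\alpha=\frac{H(1+\Gamma z)+2\Gamma(1-v)}{\Lambda},\qquad \beta=\frac{\Gamma Hv}{\Lambda}.
\]
The first row, $z_t=\Delta v$, expresses the sum rule of Moleko and Allnatt \cite{MA}.

\subsection{Diffusion coefficients}

The characteristic polynomial of $A$, multiplied by $\Lambda$, is
\begin{equation}\label{chi}
\chi(\ell)=(H+2\Gamma)\ell(\ell-1)+\Gamma(H+2\ell)(v-\ell z).
\end{equation}
In particular
\begin{equation}\label{chivalues}
\chi(0)=\Gamma Hv,\qquad \chi(1)=-(\Gamma-1)(H+2)a,\qquad \chi(\Gamma)=\Gamma(\Gamma-1)(H+2\Gamma)b.
\end{equation}
Hence the eigenvalues $\lambda,\mu$ are real and satisfy $0\le\lambda\le1\le\mu\le\Gamma$ on $\Sigma$, with strict inequalities in the interior. We have $\lambda=0$ exactly when $v=0$, and $\lambda<1$ whenever $a>0$. We work in
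\[
\cS=\{u\in\Sigma:\ 0<\lambda<1\},
\]
where the eigenvalues are distinct and smooth.

Let $\lambda_*=\Gamma/\sigma$. Since $v-\lambda_*z=(1-s)/\sigma$, we have $\chi(\lambda_*)=\Gamma\sigma^{-2}[\Gamma H-s(\sigma H+2\Gamma)]$. On substituting \eqref{H} this factorises, giving
\begin{equation}\label{line}
\Lambda(\lambda_*-\lambda)(\mu-\lambda_*)=\frac{\lambda_*(H+2)(H+2\Gamma)}{(F+2)H}\,(H-F\lambda_*).
\end{equation}
By \eqref{H}, $H=F\lambda_*$ when $s=s_*:=f_0\lambda_*$. Thus $\lambda_*-\lambda$ equals $s-s_*$ times a factor lying between two positive constants.

\subsection{Slow curves}

The eigenvector belonging to $\lambda$ is $\xi=(1,\lambda)$. We call its integral curves, $\ud v/\ud z=\lambda$, the slow curves. With a prime denoting $\ud/\ud z$ along them,
\begin{equation}\label{curves}
a'=\frac{\Gamma(1-\lambda)}{\Gamma-1},\qquad b'=-\frac{\Gamma-\lambda}{\Gamma-1}\le-1,\qquad s'=\sigma(\lambda_*-\lambda).
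\end{equation}
Now differentiate $\chi(\lambda)=0$ along a slow curve. In \eqref{chi} the terms in $v'$ and $z'$ cancel. At $\ell=\lambda$ we have $\partial_\ell\chi=-\Lambda(\mu-\lambda)$ and $\partial_H\chi=2\lambda(1-\lambda)(\Gamma-\lambda)/(H+2\lambda)$. Therefore
\begin{equation}\label{curvature}
\lambda'=G\lambda(\lambda_*-\lambda),\qquad G=\frac{2\sigma H_s(\Gamma-\lambda)(1-\lambda)}{(H+2\lambda)\Lambda(\mu-\lambda)}.
\end{equation}
Because $1-\lambda\le\mu-\lambda$, we have $0<G\le C$ on $\cS$. So the slow curves are convex for $s>s_*$ and concave for $s<s_*$, and the line $s=s_*$ is a slow curve.

As $z$ increases, $a$ and $v$ increase and $\lambda$ moves towards $\lambda_*$. The slow curve from $u\in\cS$ therefore stays in $\cS$ until it meets the side $b=0$. It does so transversally, after an increment in $z$ of at most one. Let $q(u)$ be the value of $v$ at that point, and let $q_*=1-f_0/\sigma$. The coefficients are smooth near $\Sigma$, so $q$ is smooth on a neighbourhood of $\cS$. We use $D$ for derivatives with respect to $u$.

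\begin{lemma}\label{lem-q}
\begin{enumerate}
\item[(i)] On $\cS$ we have $q_v>0$, $Dq\,A=\mu\,Dq$ and $v\le q\le e^\Gamma v$.
\item[(ii)] The differences $q-q_*$ and $s_*-s$ have the same sign. On compact subsets of $\cS$,
\[
(q-q_*)\,D^2q(\xi,\xi)\ge c\,(q-q_*)^2 .
\]
\item[(iii)] If $0<q_1<q_*<q_2<1$, the set $K=\{u\in\cS:q_1\le q\le q_2\}$ is compact and convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From $q_z+\lambda q_v=0$ we get $Dq=q_v(-\lambda,1)$, which is a left eigenvector for $\mu$. On the side $b=0$, whose direction is $(1,\Gamma)$, we have $q=v$ and so $q_v=\Gamma/(\Gamma-\lambda)>0$. The sign persists along slow curves because $(q_v)'=-\lambda_vq_v$. The bounds on $q$ follow from $0\le v'=\lambda\le\beta\le\Gamma v$.

(ii) On $b=0$ we have $s-s_*=\Gamma(q_*-q)$. By \eqref{curvature}, $\lambda-\lambda_*$ changes by a bounded positive factor along a slow curve. With \eqref{line}, this shows that $\lambda-\lambda_*$ is a multiple of $q-q_*$ by a factor between two positive constants. Differentiating $q$ twice along a slow curve gives
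\[
D^2q(\xi,\xi)=-q_v\lambda'=q_vG\lambda(\lambda-\lambda_*),
\]
and (ii) follows.

(iii) We first show that $q\to1$ as $\lambda\to1$. Put $\omega=1-\lambda$ and consider a slow curve on which $\lambda>\lambda_*$. By \eqref{chivalues},
\begin{equation}\label{aomega}
(\Gamma-1)(H+2)a=\Lambda(\mu-1)\omega\le\Lambda(\mu-\lambda)\omega .
\end{equation}
Combining this with \eqref{curves} and \eqref{curvature} gives
\[
\frac{\ud\omega^2}{\ud a}\le C,\qquad a\frac{\ud\omega}{\ud a}\le\varrho\,\omega,\qquad
\varrho=\frac{2\sigma H_s\lambda(\Gamma-\lambda)(\lambda-\lambda_*)}{\Gamma(H+2\lambda)(H+2)} .
\]
Where $\lambda=1$ we have $a=0$, so $s\le1$ and $H\le F$. There $H_s\le(F+2)H^2/(2F\Gamma)\le H(H+2)/(2\Gamma)$, whence $\varrho\le(\Gamma-1)/\Gamma^2\le1/4$. By compactness, $\varrho\le1/3$ whenever $\omega$ is small enough.

Suppose the curve starts with $\omega$ small. By \eqref{aomega} the starting value $\delta$ of $a+\omega^2$ is also small. The first inequality gives $\omega\le C\delta^{1/2}$ while $a\le\delta$. Afterwards the second gives $\omega\le C\delta^{1/2}(a/\delta)^{1/3}\le C\delta^{1/6}$, which keeps $\omega$ small up to the end point. There $1-q=a\le C\omega$, as required. Thus $q$ extends continuously to $\Sigma$, with value $0$ where $\lambda=0$ and value $1$ where $\lambda=1$. Hence $K$ is compact.

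Take a segment with its ends in $K$. If it lies on the side $a=0$, then $q$ is monotone along it, since $Dq\cdot(1,1)=q_v(1-\lambda)>0$ wherever $q<1$. Otherwise its interior lies in $\cS$. At an interior extremum of $q$ the segment is parallel to $\xi$, so (ii) rules out a maximum above $q_*$ and a minimum below $q_*$. In either case the segment lies in $K$.
\end{proof}

\section{The full problem}\label{sec-full}

From now on $K$ is a set as in Lemma \ref{lem-q}(iii). Every compact subset of $\cS$ lies in such a set.

\subsection{Invariant regions}

\begin{lemma}\label{lem-entropy}
There is an even integer $k\ge4$ such that $\varphi=(q-q_*)^k$ satisfies
\[
D^2\varphi(\pp,A\pp)\ge c\,\varphi|\pp|^2\qquad\text{on }K,\text{ for all }\pp\in\mathbb R^2 .
\]
There is also a smooth, uniformly convex function $\eta$ on $K$ with $D^2\eta(\pp,A\pp)\ge c|\pp|^2$.
\end{lemma}

\begin{proof}
Write $\pp=p_1\xi+p_2(1,\mu)$ and $\delta=q-q_*$. Then $Dq\cdot\pp=q_v(\mu-\lambda)p_2$, and by Lemma \ref{lem-q}
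\begin{align*}
D^2\varphi(\pp,A\pp)&=k\delta^{k-2}\left[(k-1)\mu(Dq\cdot\pp)^2+\delta\,D^2q(\pp,A\pp)\right]\\
&\ge k\delta^{k-2}\left[c(k-1)p_2^2+c\delta^2p_1^2-C|\delta p_1p_2|-Cp_2^2\right],
\end{align*}
with $c,C$ independent of $k$. Young's inequality gives the first claim for large $k$.

On the line $s=s_*$ the eigenvector $\xi$ is tangent to the line. In the coordinates $(s,v)$ the matrix $A$ is therefore lower triangular there, with diagonal entries $\mu$ and $\lambda_*$. For large $L$ the function $\eta_0=Ls^2+v^2$ then has the required inequality on a neighbourhood of this line in $K$. Elsewhere in $K$ we have $\varphi\ge c$, so $\eta=\eta_0+L'\varphi$ has it on all of $K$ for large $L'$. Finally, with $S=D^2\eta$,
\[
S=\int_0^\infty e^{-rA^T}(SA+A^TS)e^{-rA}\ud r,
\]
which shows that $S$ is uniformly positive definite.
\end{proof}

Since $D\varphi\,A=\mu\,D\varphi$, a smooth solution with values in $K$ satisfies the scalar inequality
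\begin{equation}\label{sub}
\partial_t\varphi(u)-\nabla\cdot\big(\mu(u)\nabla\varphi(u)\big)=-\sum_iD^2\varphi(\partial_iu,A\partial_iu)\le-c\,\varphi(u)|\nabla u|^2 .
\end{equation}
The same holds for the $C^2$ functions $(q-q_*)_+^k$ and $(q_*-q)_+^k$. We apply the scalar maximum principle to each of them, using a slightly larger set in place of $K$. It follows that \emph{a continuous solution with values in $\Sigma$, smooth for $t>0$, stays in $K$ if it starts in $K$.}

For $m\in K$ let $\eta(u|m)=\eta(u)-\eta(m)-D\eta(m)(u-m)$. As $K$ is convex, this is comparable to $|u-m|^2$. Let $Q_R=B_R\times(-R^2,0)$. Testing \eqref{system} with $\zeta^2(D\eta(u)-D\eta(m))$, where $\zeta$ is a cut-off function, gives for solutions on $Q_R$ with values in $K$
\begin{equation}\label{cacc}
\iint_{Q_{R/2}}|\nabla u|^2\le\frac{C}{R^2}\iint_{Q_R}|u-m|^2 .
\end{equation}

\subsection{Gradient bound}

\begin{lemma}\label{lem-liouville}
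A smooth solution of \eqref{system} on $\mathbb R^d\times(-\infty,0)$ with values in $K$ is constant.
\end{lemma}

\begin{proof}
Let $M=\sup\varphi(u)$. If $M=0$, then $s\equiv s_*$ and $z_t=\lambda_*\Delta z$. A bounded ancient solution of the heat equation is constant, so we may assume $M>0$. Let $E(R)$ be the average over $Q_R$ of $|u-m_R|^2$, where $m_R\in K$ is the average of $u$ over $Q_R$.

\emph{Step 1: $E(R_j)\to0$ for some $R_j\to\infty$.} Put $u^R(x,t)=u(Rx,R^2t)$. By \eqref{cacc}, the equation and the Aubin--Lions lemma, a sequence $u^{R_j}$ converges to a weak solution $\tilde u$. The convergence holds in $L^2$ on bounded sets and almost everywhere, and the gradients converge weakly.

By \eqref{sub}, $M-\varphi(u^R)$ is a nonnegative supersolution of a scalar equation with diffusivity in $[1,\Gamma]$. The weak Harnack inequality \cite{Trudinger} gives, for each $l\ge2$,
\[
\iint_{B_l\times(-l^2,-2/l)}\big(M-\varphi(u^R)\big)\le C_l\inf_{B_1\times(-1/l,0)}\big(M-\varphi(u^R)\big).
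\]
The right side tends to zero as $R\to\infty$, by the definition of $M$. Thus $\varphi(\tilde u)=M$, and $\nabla\varphi(u^{R_j})$ tends weakly to zero. For $\zeta\ge0$ smooth and compactly supported, \eqref{sub} gives, along the sequence,
\[
c\iint\zeta\varphi\,|\nabla u^{R_j}|^2\le\iint(\varphi-M)\zeta_t-\iint\mu\nabla\varphi\cdot\nabla\zeta\longrightarrow0,
\]
where we have used the strong convergence of $\mu(u^{R_j})$. By lower semicontinuity $M|\nabla\tilde u|^2=0$. The equation then shows that $\tilde u$ is constant, which proves Step 1.

\emph{Step 2: there are $\rho\in(0,1/4)$ and $E_0>0$ such that $E(R)\le E_0$ implies $E(\rho R)\le E(R)/2$.} For $m\in K$ the system $\hat u_t=A(m)\Delta\hat u$ splits into two heat equations, with diffusivities and eigenvectors controlled uniformly in $m$. Hence a solution with $\iint_{Q_{1/2}}|\hat u|^2\le|Q_1|$ has mean square oscillation at most $C\rho^2$ on $Q_\rho$. Fix $\rho$ with $C\rho^2\le1/4$.

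If no $E_0$ works, rescaling gives solutions $u_j$ on $Q_1$, with averages $m_j\to m$, such that $E_j(1)\to0$ and $E_j(\rho)>E_j(1)/2$. By \eqref{cacc} and the Aubin--Lions lemma, a subsequence of $(u_j-m_j)/\sqrt{E_j(1)}$ converges in $L^2(Q_{1/2})$ to a solution $\hat u$ as above. Its mean square oscillation on $Q_\rho$ is at least $1/2$, a contradiction.

\emph{Step 3.} Fix $r>0$ and choose $i_j$ with $r\le\rho^{i_j}R_j<r/\rho$. Steps 1 and 2 give $E(r)\le\rho^{-d-2}2^{-i_j}E_0$ for large $j$. Since $i_j\to\infty$, we have $E(r)=0$.
\end{proof}

\begin{lemma}\label{lem-gradient}
A smooth solution on $\overline\Omega\times(0,T)$ with values in $K$ satisfies $|\nabla u|\le C(1+t^{-1/2})$, with $C$ independent of $u$ and $T$. For $t\ge t_0>0$ all its derivatives are bounded, with constants that depend in addition only on $t_0$ and the order.
\end{lemma}

\begin{proof}
By translation in time it is enough to bound $\sqrt t\,|\nabla u|$ for solutions that are smooth on $\overline\Omega\times[0,T]$ with $T\le1$. Suppose that for a sequence $u_j$ the maxima $M_j$ of this quantity, attained at $(x_j,t_j)$, tend to infinity. Put $r_j=\sqrt{t_j}/M_j$ and $\hat u_j(x,t)=u_j(x_j+r_jx,t_j+r_j^2t)$. Then $|\nabla\hat u_j(0,0)|=1$, and $|\nabla\hat u_j|\le\sqrt2$ for $-M_j^2/2\le t\le0$. Testing the equation with a bump function of radius $|t-t'|^{1/2}$ shows that $\hat u_j$ is uniformly H\"older continuous in time.

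Therefore $\partial_t\hat u_j-A(\hat u_j)\Delta\hat u_j$ is bounded and the coefficients are equicontinuous. With frozen coefficients the operator splits into two heat operators with Neumann conditions. The local $W^{2,1}_p$ estimates \cite{LSU} thus apply for every finite $p>1$, up to the boundary, and $\nabla\hat u_j$ is locally equicontinuous.

A subsequence converges to a solution for $t\le0$, on $\mathbb R^d$ or on a half-space, with values in $K$ and $|\nabla\hat u(0,0)|=1$. In the second case we extend it by even reflection. The limit is smooth by the Schauder estimates, and it contradicts Lemma \ref{lem-liouville}. Once the gradient is bounded, the same $W^{2,1}_p$ and Schauder estimates bound the higher derivatives.
\end{proof}

\section{Slow time dynamics}\label{sec-slow}

The mean vacancy fraction $\eps=\av v$ is conserved. We set $\tau=\eps t$ and $n=v/\eps$, so that $\av n=1$.

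\subsection{Approximate solution}

To leading order in $\eps$ we have $s=1+(\Gamma-1)a$, and the vacancy flux vanishes when $\nabla\log v=H\nabla s/(Hs+2\Gamma)$. We therefore define $\Phi$ on $\mathbb R$ by
\begin{equation}\label{Phidef}
\frac{\Phi'(s)}{\Phi(s)}=\frac{H}{Hs+2\Gamma},\qquad\Phi(1)=1 .
\end{equation}
Equation \eqref{H} gives $(F+2)(Hs+2\Gamma)=(H+2)(H+2\Gamma)$. Hence $\Phi$ is smooth with $\Phi'>0$, and
\[
\frac{\ud\log\Phi}{\ud H}=\frac{H^2+2F\Gamma}{H(H+2)(H+2\Gamma)} .
\]
Partial fractions yield, for every $\Gamma>1$,
\begin{equation}\label{Phi}
\Phi=\left(\frac HF\right)^{F/2}\left(\frac{H+2\Gamma}{F+2\Gamma}\right)^{\frac{F+2\Gamma}{2(\Gamma-1)}}\left(\frac{F+2}{H+2}\right)^{\frac{F\Gamma+2}{2(\Gamma-1)}} .
\end{equation}
The approximations $X$ to $a$ and $N$ to $n$ are defined by the Neumann problem
\begin{equation}\label{slow}
X_\tau=\frac{\Gamma}{\Gamma-1}\Delta N,\qquad N=\frac{\Phi(Y)}{\av{\Phi(Y)}},\qquad Y=1+(\Gamma-1)X,\qquad X|_{\tau=0}=a_0 .
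\end{equation}
This is the form that the adiabatic elimination of \cite{NG,BV} takes for the present coefficients.

A change of clock removes the nonlocal factor. Let $U(\vartheta)$ solve the scalar Neumann problem
\begin{equation}\label{filtration}
U_\vartheta=\Gamma\Delta\Phi(U),\qquad U(0)=1+(\Gamma-1)a_0,
\end{equation}
and put $\mathcal T(\vartheta)=\int_0^\vartheta\av{\Phi(U)}$. Then $Y(\tau)=U(\vartheta_0(\tau))$ with $\vartheta_0=\mathcal T^{-1}$. Problem \eqref{filtration} is uniformly parabolic. For measurable $0\le a_0\le1$ it has a unique bounded solution, which lies in $[1,\Gamma]$ and is smooth for $\vartheta>0$.

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. For $g$ of mean zero, $\|g\|_{-1}=\|\nabla\Delta^{-1}g\|_2$ is the $H^{-1}$ norm defined by the Neumann Laplacian. We shall need
\begin{equation}\label{Udecay}
\|U_\vartheta\|_{-1}\le C\vartheta^{-1/2},\qquad\|U_\vartheta\|_2\le C\vartheta^{-1} .
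\end{equation}
For $\vartheta\le1$ these follow from the scalar H\"older and Schauder estimates \cite{LSU} on cylinders of radius comparable to $\sqrt\vartheta$. For $\vartheta\ge1$ they follow by interpolating the uniform derivative bounds with the exponential decay of $\|U-\av U\|_2$.

\subsection{Relaxation of the vacancies}

Call $u$ \emph{admissible} if it belongs to $C([0,\infty);L^2)$, takes values in $\Sigma$, and for $t>0$ is a solution, smooth on $\overline\Omega$, with $v>0$. No constant in this subsection depends on $u$ or $\eps$. Define
\[
y=1+\Gamma(z-\eps)=1+(\Gamma-1)a+\Gamma(v-\eps),\qquad \cD=\frac{|\nabla v|^2}{v}+v|\nabla y|^2 .
\]
Then $y_t=\Gamma\Delta v$. Also $y$ stays in the fixed interval $[1-\Gamma,1+\Gamma]$, on which $0<\Phi_-\le\Phi\le\Phi_+$.

Let $h=a\log a+b\log b+v\log v$. By the strong maximum principle each species is either positive for $t>0$ or absent, and terms belonging to an absent species are omitted. Using $a\nabla\log(a/v)+b\nabla\log(b/v)=-\nabla v/v$ in \eqref{model}, we find
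\begin{equation}\label{boltzmann}
-\frac{\ud}{\ud t}\int h=\int\frac{Hv}{\Lambda}\left(\Gamma a\Big|\nabla\log\frac av\Big|^2+b\Big|\nabla\log\frac bv\Big|^2\right)+\int\frac{2\Gamma}{\Lambda}\frac{|\nabla v|^2}{v}\ge c\int\cD .
\end{equation}
Since $h$ is bounded, $\int_0^\infty\!\int\cD\ud x\ud t\le C$.

The vacancies have their quasi-steady profile when $w=n/\Phi(y)$ is constant in space. The next estimate shows that they approach it on the fast time scale.

\begin{lemma}\label{lem-fast}
Let $W=\Phi(y)e^{-w}$. For every $\zeta\in C^1(\overline\Omega)$,
\[
\frac{\ud}{\ud t}\int\zeta^2W+c\int\zeta^2e^{-w}|\nabla w|^2\le C\int\big(\zeta^2\cD+|\nabla\zeta|^2\big).
\]
\end{lemma}

\begin{proof}
We have $v_t=\nabla\cdot j$ with $j=\alpha\nabla v-(Hv/\Lambda)\nabla y$, and $\alpha=\lambda+\mu\ge1$. Since $s-y=\Gamma\eps-\sigma v$, definition \eqref{Phidef} gives
\[
\frac{H}{\Lambda\alpha}=\frac{H}{H(s+\sigma v)+2\Gamma(1-v)}=\frac{\Phi'(y)}{\Phi(y)}+\mathcal O(v+\eps).
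\]
Substituting $v=\eps\Phi(y)w$, we obtain
\[
j/\eps=\alpha\Phi\nabla w+r\nabla y,\qquad |r|\le Cw(v+\eps)\le C\eps w(1+w).
\]
In particular $e^{-w}r^2\le C\eps^2w\le Cv$.

As a function of $(y,v)$, $W$ has derivatives $W_y=\Phi'(1+w)e^{-w}$ and $W_v=-e^{-w}/\eps$. Hence
\[
\frac{\ud}{\ud t}\int\zeta^2W=-\Gamma\int\nabla(\zeta^2W_y)\cdot\nabla v+\int\nabla(\zeta^2e^{-w})\cdot(\alpha\Phi\nabla w+r\nabla y).
\]
The last integral contains the term $-\int\zeta^2\alpha\Phi e^{-w}|\nabla w|^2$. For the remaining terms we use
\[
|W_y|\le C,\quad |\nabla W_y|\le C\big(|\nabla y|+e^{-w/2}|\nabla w|\big),\quad |\nabla y||\nabla v|+|\nabla v|^2+e^{-w}r^2|\nabla y|^2\le C\cD .
\]
They are therefore bounded by the integral of
\[
C\zeta^2\big(\cD+e^{-w/2}|\nabla w|\sqrt{\cD}\big)+C|\zeta||\nabla\zeta|\big(\sqrt{\cD}+e^{-w/2}|\nabla w|\big),
\]
and Young's inequality completes the proof.
\end{proof}

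Put $I(\tau)=\int e^{-w}|\nabla w|^2$ and $J(\tau)=\int|\nabla\sqrt n|^2$. Taking $\zeta=1$, and using \eqref{boltzmann} and $0\le W\le\Phi_+$, we find on the slow time scale
\begin{equation}\label{IJ}
\int_0^\infty I\ud\tau\le C\eps,\qquad\int_0^\infty J\ud\tau\le C .
\end{equation}
The first bound degenerates where $w$ is large, and we use the second to control that region. Fix
\begin{equation}\label{gamma}
\gamma=1\ \text{ if }d=1,\qquad \gamma\in(0,1)\ \text{ if }d=2,\qquad \gamma=2/d\ \text{ if }d\ge3 .
\end{equation}
The Sobolev--Poincar\'e inequality then reads $\|g\|_{2/(1-\gamma)}\le C\|\nabla g\|_2$ for functions $g$ that vanish on at least half of $\Omega$.

\begin{lemma}\label{lem-remainder}
Let $\kappa=1/\av{\Phi(y)}$. Then $n=\kappa\Phi(y)+R_1+R_2$, where $\|R_2\|_1\le C$ and
\[
\int_0^\infty\big(\|R_1\|_2^2+\|R_2\|_1\big)\ud\tau\le C\eps^\gamma .
\]
\end{lemma}

\begin{proof}
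Let $M=2/\Phi_-$ and $L=8M\Phi_+/\Phi_-$. Since $\av w\le1/\Phi_-$, we have $w\le M$ on at least half of $\Omega$. Let $m(\tau)$ be the measure of $\{w>2M\}$, and let $P(\tau)=\av{(w-L)_+}\le C$.

Applying the Sobolev--Poincar\'e inequality to $\min\{(w-M)_+,M\}$ gives $m^{1-\gamma}\le CI$ whenever $m>0$. Next consider $g=(\sqrt n-\sqrt{2M\Phi_+})_+$. It vanishes outside $\{w>2M\}$, and $g^2\ge n/4$ where $w>L$. By H\"older's inequality,
\[
P\le C\|g\|_2^2\le Cm^\gamma J .
\]
We use this bound when $m\le\eps$. When $m>\eps$ we use $P\le C\le C\eps^{\gamma-1}I$. By \eqref{IJ},
\[
\int_0^\infty P\ud\tau\le C\int_0^\infty\big(\eps^{\gamma-1}I+\eps^\gamma J\big)\ud\tau\le C\eps^\gamma .
\]

Let $w_L=\min\{w,L\}$. Poincar\'e's inequality gives $\|w_L-\av{w_L}\|_2^2\le CI$. The constraint $\av{\Phi(y)w}=1$ then gives $|\kappa-\av{w_L}|\le C(\sqrt I+P)$. Take $R_1=\Phi(y)(w_L-\kappa)$ and $R_2=\Phi(y)(w-L)_+$. These satisfy $\|R_1\|_2^2\le C(I+P)$ and $\|R_2\|_1\le CP$.
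\end{proof}

\subsection{Special cases}

Write $\Psi(X)=\Phi(1+(\Gamma-1)X)$ for $0\le X\le1$. The two analytical solutions of \cite{RWM} are what \eqref{slow} gives when $\Psi$ is replaced by $1+(\Gamma-1)X$ or by $1+f_0(\Gamma-1)X$. (The parameter $\eps$ of that paper is twice ours.) We can now compare these with the exact function. With $s=1+(\Gamma-1)X$, equation \eqref{Phidef} says that
\[
(\Gamma-1)\Psi/\Psi'=B:=s+2\Gamma/H .
\]

\subsubsection*{Case $\Gamma\gg1$}

By \eqref{H}, $B$ exceeds $s$ by $2\Gamma/H$ and exceeds $2(\sigma-s)/F$ by $H/F$. The product of these two differences is $2\Gamma/F$, so
\[
0<B-\max\{s,\,2(\sigma-s)/F\}\le\sqrt{2\Gamma/F}.
\]
It follows that $\Psi/\Psi'$ is larger than $\max\{X,2(1-X)/F\}$, and converges to it uniformly as $\Gamma\to\infty$. Integrating, $\Psi\le\Psi_\infty$ for all $\Gamma$, and $\Psi\to\Psi_\infty$ uniformly, where
\begin{equation}\label{Psiinf}
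\Psi_\infty(X)=\begin{cases}(1-X)^{-F/2},&X\le1-f_0,\\[2pt] f_0^{-F/2}\,X/(1-f_0),&X\ge1-f_0.\end{cases}
\end{equation}
The break is at the percolation threshold $1-f_0$ of the random alloy theory \cite{Manning,KBR}.

Ribera \etal note that their large $\Gamma$ reduction needs $X$ to stay away from zero. Formula \eqref{Psiinf} shows that the excluded range is the whole interval $X<1-f_0$, which does not shrink as $\Gamma$ grows. The limit equation remains nonlinear there. Moreover
\[
\frac{\max N}{\min N}\le\frac{f_0^{-F/2}}{1-f_0}\qquad\text{for every }\Gamma .
\]
The right side is about $11.05$ for the value $f_0=0.7815$ used in \cite{RWM}. For a couple of pure A and pure B the linear reduction gives an initial ratio of $\Gamma$, which is unbounded.

\subsubsection*{Case $\Gamma\sim1$}

Here $B=1+2/F+\mathcal O(\Gamma-1)$ and $1+2/F=1/f_0$. Hence
\[
\Psi=1+f_0(\Gamma-1)X+\mathcal O\big((\Gamma-1)^2\big),
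\]
and the second solution of \cite{RWM} corresponds to the first-order expansion of \eqref{Phi}.

\section{Results}\label{sec-results}

The three theorems hold for all $\Gamma>1$ and $f_0\in(0,1)$.

\begin{theorem}[Global solutions]\label{thm-global}
Let $d\ge1$ and let $u_0$ take values in $\Sigma$.
\begin{enumerate}
\item[(a)] If $u_0\in W^{1,p}(\Omega)$ with $p>d$, $p\ge2$, and $\min v_0>0$, then \eqref{model} has a unique solution in $C([0,\infty);W^{1,p})\cap C^\infty(\overline\Omega\times(0,\infty))$.
\item[(b)] If $u_0$ is measurable and $0<\delta\le v_0\le1-f_0$, then \eqref{model} has an admissible solution with $|\nabla u|\le C_\delta(1+t^{-1/2})$.
\end{enumerate}
In both cases the solution stays in $\Sigma$, satisfies $v\ge c\inf v_0$ for all time, and converges uniformly to $\av{u_0}$ at an exponential rate.
\end{theorem}

\begin{proof}
(a) We use the following result of Amann \cite{Amann90,Amann93}. Suppose $A$ is smooth on an open set $O$ and its eigenvalues there have positive real part. Then data in $W^{1,p}(\Omega;O)$ give a unique maximal solution of the Neumann problem for \eqref{system}, continuous in $W^{1,p}$ and smooth for $t>0$. It is global if, on bounded time intervals, it is bounded in $W^{1,p}$ and its values stay in a compact subset of $O$.

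We take for $O$ a small neighbourhood of $\Sigma\cap\{v>0\}$ contained in $\{v>0\}$. Each equation in \eqref{model} can be read as a linear homogeneous equation for $a$ or $b$, with positive diffusivity and a drift in $L^\infty_tL^p_x$ on compact time intervals. Testing with the negative parts gives $a,b\ge0$.

If $a_0\equiv0$, then $a\equiv0$ and $v$ solves the heat equation, so all the claims hold. Otherwise $a>0$ on $\overline\Omega$ for $t>0$, by the strong maximum principle and Hopf's lemma. At any time $t_0>0$ the values of $u$ then lie in some set $K$, and by \eqref{sub} they stay there. Lemma \ref{lem-gradient} bounds the gradient, so the solution is global.

Since $q_*>1/2$, we may take $q_1=\frac12\min v(t_0)$. Lemma \ref{lem-q}(i) then gives $v\ge\frac12e^{-\Gamma}\min v(t_0)$, and we let $t_0\to0$. With $m=\av{u_0}\in K$, Lemma \ref{lem-entropy} and Poincar\'e's inequality give, for $t\ge t_0$,
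\begin{equation}\label{decay}
\frac{\ud}{\ud t}\int\eta(u|m)\le-c\int|\nabla u|^2\le-c\int\eta(u|m).
\end{equation}
This is exponential convergence in $L^2$, and the gradient bound makes it uniform.

(b) Here $s\ge1-v\ge f_0>s_*$. By \eqref{line} and Lemma \ref{lem-q} the data lie in $\cS$ and satisfy $\inf v_0\le q<q_*$. So they lie in a set $K$ with $q_1=\inf v_0\ge\delta$. Smooth them with the Neumann heat semigroup, which preserves the convex set $K$, and apply (a). By Lemma \ref{lem-gradient} a subsequence converges, with all derivatives for $t>0$, to a solution with values in $K$ and the stated gradient bound.

By \eqref{decay} the time derivatives are bounded in $L^2(0,\infty;H^{-1})$, so $u(t)\rightharpoonup u_0$ as $t\to0$. We also have $\int\eta(u(t))\le\int\eta(u_0)$, and the uniform convexity of $\eta$ makes the convergence strong. The lower bound on $v$ and the decay follow as in (a).
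\end{proof}

\begin{theorem}[Dilute vacancy limit]\label{thm-error}
Let $u$ be any admissible solution, let $\eps=\av{v_0}$, and let $X,N$ be given by \eqref{Phi} and \eqref{slow}. With $\gamma$ as in \eqref{gamma},
\[
\sup_{\tau\ge0}\|a-X\|_{-1}^2+\int_0^\infty\left(\|a-X\|_2^2+\Big\|\frac v\eps-N\Big\|_1^2\right)\ud\tau\le C\eps^\gamma,
\]
where $C$ depends only on $\Omega$, $\Gamma$, $f_0$ and $\gamma$.
\end{theorem}

\begin{proof}
We first compare $y$ with $U$, using the clock $\vartheta_\eps(\tau)=\int_0^\tau\kappa$ of the true solution. The difference $e=y-U(\vartheta_\eps)$ is bounded and has mean zero. Since $0\le v\le1$,
\begin{equation}\label{vsmall}
\|v-\eps\|_2^2\le C\eps\quad\text{at all times},
\end{equation}
and in particular $\|e(0)\|_{-1}^2\le C\eps$. From $y_\tau=\Gamma\Delta n$ and Lemma \ref{lem-remainder},
\[
\frac12\frac{\ud}{\ud\tau}\|e\|_{-1}^2+\Gamma\kappa\int\big(\Phi(y)-\Phi(U(\vartheta_\eps))\big)e=-\Gamma\int(R_1+R_2)e .
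\]
The second term on the left is at least $c\|e\|_2^2$. The right side is at most $\frac c2\|e\|_2^2+C\|R_1\|_2^2+C\|R_2\|_1$. Therefore
\begin{equation}\label{e}
\sup_\tau\|e\|_{-1}^2+\int_0^\infty\|e\|_2^2\ud\tau\le C\eps^\gamma .
\end{equation}

We next compare the two clocks. We have
\[
\Big|\frac{\ud}{\ud\tau}\mathcal T(\vartheta_\eps)-1\Big|=\kappa\,\big|\av{\Phi(U(\vartheta_\eps))-\Phi(y)}\big|\le C\|e\|_2,
\]
so $|\vartheta_\eps-\vartheta_0|\le C\int_0^\tau\|e\|_2$. Both $\vartheta_\eps$ and $\vartheta_0$ are at least $\tau/\Phi_+$. Hence \eqref{Udecay} gives
\[
\|U(\vartheta_\eps)-Y\|_{-1}\le\frac{C}{\sqrt\tau}\int_0^\tau\|e\|_2,\qquad
\|U(\vartheta_\eps)-Y\|_2\le\frac C\tau\int_0^\tau\|e\|_2 .
\]
Apply the Cauchy--Schwarz inequality to the first bound and Hardy's inequality to the second. This shows that \eqref{e} also holds with $y-Y$ in place of $e$.

Finally, $(\Gamma-1)(a-X)=y-Y-\Gamma(v-\eps)$. The last term is controlled by \eqref{vsmall} and by
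\[
\int_0^\infty\|v-\eps\|_2^2\ud\tau\le C\eps\int_0^\infty\!\!\int\cD\ud x\ud t\le C\eps .
\]
For the vacancies, Lemma \ref{lem-remainder} gives
\[
\|n-N\|_1^2\le C\big(\|R_1\|_2^2+\|R_2\|_1+\|y-Y\|_2^2\big),
\]
and we integrate in $\tau$.
\end{proof}

The last theorem concerns the insulated bar of \cite{RWM}, to which Theorem \ref{thm-global}(b) applies for $\eps\le1-f_0$.

\begin{theorem}[One dimensional case]\label{thm-sharp}
Let $\Omega=(-1,1)$, $v_0=\eps$ and $a_0=(1-\eps)\mathbf 1_{x<0}$. For small $\eps$, every admissible solution satisfies
\[
c\,\eps\le\int_0^\infty\Big\|\frac v\eps-N\Big\|_1^2\ud\tau\le C\eps .
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm-error}. For the lower bound we let $\eps\to0$, and all limits are uniform in the fast time $0\le t\le1$.

Since $y_t=\Gamma v_{xx}$ and $\|v\|_1=2\eps$, we have $a(t)\rightharpoonup\mathbf 1_{x<0}$. As $0\le a\le1$, this convergence holds in $L^1$. Hence $\int h\to0$, and \eqref{boltzmann} gives $\int_0^1\!\int\cD\ud x\ud t\to0$. The same argument applied to \eqref{slow} shows that $X(\eps t)\to\mathbf 1_{x<0}$ in $L^1$. So in $L^1(0,1)$ we have $y\to1$ and $N\to N_+:=2/(1+\Phi(\Gamma))<1$.

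Take $\zeta$ supported in $(0,1)$ with $\int\zeta^2=1$. The function $\Phi(y)e^{-n/\Phi(y)}$ is Lipschitz in $y$, uniformly in $n\ge0$. Since $\Phi(1)=1$ and $n=1$ initially, Lemma \ref{lem-fast} gives
\[
\int\zeta^2e^{-n}\le e^{-1}+Ct+o(1),\qquad\text{whereas}\qquad\int\zeta^2e^{-N}\to e^{-N_+}>e^{-1}.
\]
Thus $\|n-N\|_1\ge c$ on an interval $0\le t\le t_0$ that is independent of $\eps$. In the variable $\tau$ this interval has length $\eps t_0$.
\end{proof}

\section{Conclusions}

We have shown that the full model of substitutional binary diffusion has global smooth solutions in every dimension and for every ratio of jump frequencies, and that the vacancy fraction stays bounded away from zero. The proof depends on the sign of the curvature in \eqref{curvature} and the factorisation \eqref{line}, which together produce a scalar subsolution.

For dilute vacancies, the scalar problem \eqref{slow} with the explicit function \eqref{Phi} replaces the two special cases of \cite{RWM}. It holds for all $\Gamma$ and all compositions, and its error is of order $\eps^{1/2}$ in a bar and at most of order $\eps^{1/3}$ in three dimensions. It also shows that the quasi-steady vacancy contrast saturates as $\Gamma$ grows.

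Three points are left open. We have not proved uniqueness for discontinuous data, although Theorems \ref{thm-error} and \ref{thm-sharp} apply to every admissible solution. We do not know whether the rate is optimal for $d\ge2$. Finally, the constant in the error estimate has not been shown to be uniform in $\Gamma$.

\end{document}
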